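\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{{\noindent\bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$\par\vskip 10pt}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp probing and invisible cavities]{Sharp probing with complex spherical waves and invisible cavities in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of locating a cavity in an infinite slab with known background conductivity. For a $C^2$ background, Salo and Wang probed the slab with complex spherical waves and placed the energy gap between $h^{n-2}$ and $h^{-1}$ when the spherical front touches the cavity. We construct waves for which the energy gap has an exact asymptotic formula. The order at a nondegenerate contact is $h^{(n-3)/2}$, the constant is given by the curvatures, and the voltages may be supported in any open piece of the boundary.

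Our main result is that the regularity assumption on the background cannot be dropped, whatever voltages are used. In every dimension $n\ge3$ we construct a scalar conductivity, taking only two positive values, for which \emph{all} solutions are constant on a prescribed compact set. Every cavity in that set is exactly invisible. The conductivity is locally in $W^{s,q}$ whenever $sq<1$.
\end{abstract}

\maketitle

\section{Introduction}

Exponentially growing solutions entered inverse boundary value problems through the work of Calder\'on \cite{ca} and of Sylvester and Uhlmann \cite{su}. A solution which is large on one side of a surface and small on the other also serves as a probe for an unknown object. Ikehata \cite{ik} used planar fronts to locate an inclusion in an infinite slab. Ide, Isozaki, Nakata, Siltanen and Uhlmann \cite{iinsu} used spherical fronts in bounded domains.

Salo and Wang \cite{sw} constructed complex spherical waves in a slab in $\R^n$ with a known $C^2$ conductivity $\gamma$. They showed that the energy gap $E_t(h)$ caused by a cavity $D$ decays exponentially as $h\to0$ if the ball $B_t(p)$ stays away from $D$, and grows exponentially if the ball meets $D$. At a single point of contact their bounds are $C^{-1}h^{n-2}\le E_t(h)\le Ch^{-1}$. The voltages can be cut off outside a slightly larger ball. More general fronts in the plane were found in \cite{uw}, and spherical fronts were applied to acoustic obstacles in \cite{ny} and \cite{sy}. If the background has the unique continuation property, localized potentials and the monotonicity method \cite{ge}, \cite{hu} recover the whole outer shape of an inclusion. That property holds for all bounded measurable conductivities in the plane \cite{am}. Liu \cite{liu} has recently proved it for scalar $C^{0,1/2}$ conductivities in every dimension.

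We first make the theorem of \cite{sw} sharp. For $\gamma\in C^{1,1}$ and suitably chosen waves, Theorem~\ref{sharp} gives
$$
E_t(h)=\frac{4+o(1)}{h^2}\int_D\Big(\frac t{|x-p|}\Big)^{2/h}\frac{dx}{|x-p|^2},
$$
with voltages in an arbitrarily small part of the boundary. The lower bound at contact becomes $h^{(n-3)/2}$, and this order is attained. Formulas involving curvature are known for the enclosure method in the time domain, see \cite{ik2}, where reflected and incident energies are compared as they are here.

The inverse problem makes sense whenever $\gamma$ is bounded above and below, and one would like to find the cavity with no further hypothesis. Theorem~\ref{invisible} shows that this is impossible for $n\ge3$. Given a compact set $K$ in the slab, we find a background $\gamma=1+\lambda1_\Sigma$, with $\Sigma$ open, for which no cavity in $K$ changes the Dirichlet-to-Neumann map. Exact hiding of an open set was achieved by Greenleaf, Lassas and Uhlmann \cite{glu} with a degenerate anisotropic conductivity. Ours is isotropic and uniformly elliptic. It hides the contents of $K$, although $\Sigma$ itself is detectable.

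The closest earlier result is the counterexample of OpenAI \cite{oai} to uniqueness in Calder\'on's problem for bounded scalar conductivities in $\R^3$. Chen, Jiang, Liu and Tao \cite{cjlt} extended it to all $n\ge3$ and to $W^{s,q}$ with $sq<1/2$. In \cite{oai} every solution has the same average over a family of nested tori, and a conformal change then gives a second conductivity. An invisible cavity requires every solution to be constant on an open set. As a by-product, we extend the range of nonuniqueness to $sq<1$, with conductivities taking two values.

As in \cite{oai}, we assemble scaled blocks which realize finitely many Cauchy data exactly, and unique continuation fails in them, as in Miller's example \cite{mi}. The block of \cite{oai} handles two solutions, whereas we need an arbitrary finite number. We obtain our blocks from infinite resistor networks. It is known that thin conductors approximate nonlocal interactions in $\R^3$, see Camar-Eddine and Seppecher \cite{cs}. We remove the error of such an approximation by combining the exponential localization argument of M{\aa}lqvist and Peterseim \cite{mp} with the statics of rigid frameworks \cite{rw}. The blocks fit together so that each solution of a finite volume scheme gives an exact solution, and these turn out to be all the solutions.

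The plan is the following. Section~2 constructs the spherical waves. Section~3 treats networks, and Section~4 builds the hiding conductivity from them. The two theorems on the slab are stated and proved in Section~5.

\section{Complex spherical waves with uniform energy density}

Write $L_\gamma=\nabla\cdot\gamma\nabla$. In this section $n\ge2$, the pole is the origin, and $0<\gamma\in C^{1,1}(\R^n)$ equals $1$ near $0$ and outside a bounded set. Inside a cavity the energy of a wave concentrates on a small set whose position is unknown. To control the wave on all such sets we start from a random spherical harmonic, using small scale equidistribution as in \cite{han}.

\begin{prp}\label{waves}
For all large integers $k$ there are solutions of $L_\gamma v_k=0$ in $\R^n\setminus\{0\}$ with the following property. If $D$ is any nonempty bounded open set with $C^2$ boundary, $0\notin\bar D$, and $I_k=\int_D|x|^{-2k-2}dx$, then
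\begin{equation}\label{dens}
\int_D\gamma|\nabla v_k|^2dx=(2+o(1))k^2I_k,\qquad\int_D|v_k|^2dx=O(I_k).
\end{equation}
\end{prp}
\pf Write $x=e^s\theta$ and give ${\mathbb S}^{n-1}$ its normalized measure. Let $Y$ be a spherical harmonic of degree $l=k-n+2$. These form a space of dimension $N\asymp k^{n-2}$, and $\|Y\|_\infty\le N^{1/2}\|Y\|_2$. Put
$$
\lambda=l+\tfrac{n-2}2,\qquad A=\big(-\Delta_\theta+\tfrac{(n-2)^2}4\big)^{1/2},\qquad V=|x|^2\frac{\Delta\sqrt\gamma}{\sqrt\gamma}.
$$
Then $v_k=\gamma^{-1/2}|x|^{-k}(Y+r)$ is a solution provided that
\begin{equation}\label{req}
(\dd_s-\lambda-A)(\dd_s-\lambda+A)r=V(Y+r).
\end{equation}
For real $a$, the operator $\dd_s-a$ has a fundamental solution bounded by $1$, whose $L^1$ norm is $1/a$ when $a>0$. So the operator in \eqref{req} has a right inverse $L^1_sL^2_\theta\to L^\infty_sL^2_\theta$ of norm at most $1/\lambda$. Since $V$ is bounded and has compact support in $s$, a Neumann series gives $r$, linear in $Y$, with $\sup_s\|r(s,\cdot)\|_2\le Ck^{-1}\|Y\|_2$. The $L^2$ norm of $r$ on a ball of radius $1/k$ in the cylinder is therefore at most $Ck^{-3/2}\|Y\|_2$. Interior estimates on such balls give
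\begin{equation}\label{Rpt}
R:=|r|+k^{-1}|\nabla_{s,\theta}r|\le Ck^{-1/2}N^{1/2}\|Y\|_2.
\end{equation}

Let $\rho=k^{-2/3}$. Divide the sphere into sets $S_i$ of diameter $O(\rho)$ and measure $\asymp\rho^{n-1}$, and put $e(Y)=|Y|^2+k^{-2}|\nabla_\theta Y|^2$. We claim that $Y$ can be chosen so that, uniformly in $i$,
\begin{equation}\label{choice}
\int e^{-|s|}R^{4n}\,ds\,d\theta\le Ck^{-2n},\qquad\int_{S_i}e(Y)\,d\theta=(2+o(1))|S_i|.
\end{equation}
For $n=2$ take $Y=e^{ik\theta}$. For $n\ge3$ let $Y$ be real Gaussian with covariance $N^{-1}{\rm Id}$. By \eqref{Rpt}, the values of $r$ and $k^{-1}\nabla r$ are centered Gaussians of variance $O(1/k)$. Hence the first bound holds with probability at least $1/2$.

The integral $X_i=\int_{S_i}e(Y)$ has mean $(1+l/k)|S_i|$. The estimate $\|Y\|_{L^2(B_\rho)}\le C\rho^{1/2}\|Y\|_2$, valid on geodesic balls with $\rho\ge1/k$ \cite{so}, and Caccioppoli's inequality give $X_i\le C\rho\|Y\|_2^2$. Thus $X_i$ is a combination of squares of independent standard Gaussians with coefficients between $0$ and $C\rho/N\le Ck^{-1/3}|S_i|$. By Bernstein's inequality, its relative deviation from the mean exceeds $k^{-1/12}$ with probability at most $2\exp(-ck^{1/6})$. A union bound proves the claim.

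Now let $e^{s_0}=\dist(0,D)$. The interior cone condition gives $I_k\ge ck^{-n}e^{-2ks_0}$. Since $\|R^2\|_{L^{2n}(D)}\le C/k$, H\"older's inequality yields
$$
\int_DR^2|x|^{-2k-2}dx\le Ck^{-1/2}I_k.
$$
On $D$ we have $\gamma^{1/2}\nabla v_k=\nabla(|x|^{-k}Y)+O(|x|^{-k}(|Y|+kR))$, and $|\nabla(|x|^{-k}Y)|^2=k^2|x|^{-2k-2}e(Y)$. It remains to show that
$$
\int_D|x|^{-2k-2}e(Y)\,dx=(2+o(1))I_k.
$$
The region $s>s_0+2nk^{-1}\log k$ contributes $o(I_k)$ to both sides. Outside it, $D$ is given by $s>s_0+b(\theta)$, where $b\ge0$ is a $C^2$ function defined near the contact set. Since $|\nabla b|\le C\sqrt b$, the oscillation of $kb$ is $O(k^{-1/6}\sqrt{\log k})$ on each $S_i$ which meets $\{b\le2nk^{-1}\log k\}$. On such an $S_i$ the radial integral $\int_{s_0+b}^\infty e^{(n-2k-2)s}ds$ is constant up to a factor $1+o(1)$, and \eqref{choice} finishes the proof.\eproof

\section{Resistor networks and their exact realization}

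Let $U\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain. Put $d(x)=\dist(x,\dd U)$ and let $\varrho$ be the distance of the metric $|dx|/d(x)$. Whitney cubes are the maximal closed dyadic cubes $Q\subset U$ with $10\diam Q\le\dist(Q,\dd U)$. If $\varrho(x,y)\le R$, then $|x-y|\le e^Rd(x)$ and $e^{-R}\le d(y)/d(x)\le e^R$. So a $\varrho$-ball of radius $R$ meets at most $C^{1+R}$ Whitney cubes.

Consider a countable set of \emph{nodes} $a$, placed at points $x_a\in U$ which need not be distinct. We require that each Whitney cube contain boundedly many nodes and lie at bounded $\varrho$-distance from some node. Write $r_a=d(x_a)$ and $\varrho_{ab}=\varrho(x_a,x_b)$, and note that $\sum r_a^s<\infty$ for $s>n-1$. A \emph{sample} of a Lipschitz function $\ph$ on $\bar U$ is any family $\ph_a=\ph(x_a)+O(r_a)$.

Fix a Lipschitz map $P:\bar U\to\R^m$ and a sample $(W_a)$ of it. A \emph{weight} is a real function $c$ on unordered pairs of nodes. For a scalar sample put
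$$
\cE_c(\ph)=\sum_{\{a,b\}}c_{ab}(W_a-W_b)(\ph_a-\ph_b)\in\R^m.
$$
If $c$ has finite support, this equals $\sum F_a\ph_a$, where $F_a=\sum_bc_{ab}(W_a-W_b)$ is the \emph{load} of $c$. For $c\ge0$ we call the pairs with $c_{ab}>0$ \emph{edges}. Such a weight is \emph{admissible} if the following hold for some $C_0$.
\begin{itemize}
\item[(A1)] Every node lies on an edge. Every edge has $\varrho_{ab}\le C_0$ and $c_{ab}\le C_0r_a^{n-2}$.
\item[(A2)] For every pair $\{a,b\}$, the unit weight on $\{a,b\}$ has the same load as a weight $\sigma^{ab}$ with $|\sigma^{ab}|\le C_0^{1+\varrho_{ab}}$, supported on edges $\{a',b'\}$ for which $c_{a'b'}\ge r_{a'}^{n-2}/C_0$ and $\varrho_{aa'}\le C_0(1+\varrho_{ab})$.
\end{itemize}
All these notions are invariant under bi-Lipschitz maps of $U$.

\begin{prp}\label{real}
Let $c^0$ be admissible. For every sufficiently small $\eps>0$ there are an open set $\Sigma\subset U$ and $w\in P+H^1_0(U;\R^m)$ such that each Lipschitz $\ph$ has a sample for which
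$$
\int_U(\eps+\eps^{-1}1_\Sigma)\nabla w\cdot\nabla\ph\,dx=\cE_{c^0}(\ph).
$$
Up to a null set, $\Sigma$ meets each Whitney cube in boundedly many boxes.
\end{prp}
\pf Let $\omega$ be a small negative power of $2$. In this proof $C$ is independent of $\omega$ and $\eps$, the constant $C_\omega$ is independent of $\eps$, and \emph{close} means at $\varrho$-distance at most $C$.

\step{Step 1: grains and rods.} For each Whitney cube $Q$, assign the concentric cube $(1-\omega)Q$ to a node close to $Q$. For each edge $e=\{a,b\}$, place a row of three equal dyadic cubes in the interior of $Q\setminus(1-\omega)Q$, where $x_a\in Q$. We take the rows disjoint, with cubes of side $\ell_e\ge r_a/C_\omega$. Necessarily $\ell_e\le\omega r_a$. Assign the outer cubes to $a$ and $b$, and call the middle one $R_e$.

Next connect the cubes assigned to each node by disjoint simple polygonal arcs, parallel to the axes and close to that node. The arcs are to meet the cubes above only at their ends, perpendicularly and inside a face. This is possible because $n\ge3$: removing finitely many segments and disjoint compact boxes does not disconnect a domain. To make the choice uniform, color the nodes with finitely many colors so that nodes of one color are far apart. Treat the colors in turn, making the same choice in similar configurations. At each stage only finitely many local configurations occur up to similarity.

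Thickening the arcs to thin square tubes, we obtain for each node a Lipschitz domain $G_a$, its \emph{grain}. The grains have disjoint closures. After scaling, their Poincar\'e, trace, Hardy and extension constants are at most $C_\omega$.

Let ${\mathcal C}$ be the set of weights with $|c-c^0|\le c^0/2$. For $c\in{\mathcal C}$ let the \emph{rod} $T_e\subset R_e$ be the coaxial box of length $\ell_e$ which joins the two grains and has a square cross section of area $\eps c_e\ell_e$. Let $\Sigma$ be the interior of the union of the closed grains and rods, and put
$$
\gamma=\eps+\eps^{-1}1_\Sigma,\qquad B(u,v)=\int_U\gamma\nabla u\cdot\nabla v,\qquad\|v\|_S^2=\int_S\gamma|\nabla v|^2.
$$
Let $\cN$ consist of the $v\in H^1_0(U)$ with mean zero on every grain. If $v\in\cN$ and $T'\subset\dd G_a$ is an end of a rod, then in the scaling $r_a=1$
\begin{equation}\label{grain}
\|v\|_{H^1(G_a)}^2\le C_\omega\eps\|v\|_{G_a}^2,\qquad\eps^{-1}\int_{T'}v^2\le C_\omega\eps^{\frac1{n-1}}\|v\|_{G_a}^2.
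\end{equation}
The second bound follows from the first, the trace embedding into $L^{2(n-1)/(n-2)}(\dd G_a)$, and $|T'|\le C_\omega\eps$.

\step{Step 2: fast decay.} Take logarithmic cutoffs $0\le\zeta_a\le1$, equal to $1$ near $\bar G_a$ and supported in small disjoint neighborhoods of the grains, with
$$
|\nabla\zeta_a|\le\min\{\eta/\dist(\cdot,G_a),\ C_\omega/r_a\}.
$$
Here $\eta=\eta(\omega)$ is so small that Hardy's inequality, outside $G_a$ and along each rod, holds with weight $|\nabla\zeta_a|^2$ and constant $\omega^2$. Put $\varpi=1/d+\sum|\nabla\zeta_a|$ and $G=\bigcup G_a$. We claim that for small $\eps$
\begin{equation}\label{poin}
\int_{Q\setminus G}\gamma\varpi^2v^2\le C\omega^2\|v\|_{Q^*}^2,\qquad v\in\cN,
\end{equation}
where $Q^*$ is the set of points close to $Q$.

Scale $Q$ to unit size. Let $v'$ be the sum of Sobolev extensions of the functions $v|_{G_a}$, with disjoint supports. By \eqref{grain}, its squared $H^1$ norm close to $Q$ is at most $C_\omega\eps\|v\|_{Q^*}^2$. The function $v-v'$ vanishes on all grains, in particular on $(1-\omega)Q$. Poincar\'e's inequality in $Q\setminus(1-\omega)Q$ and Hardy's inequality, applied to $v-v'$, give
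$$
\eps\int_Q\varpi^2v^2\le(C\omega^2+C_\omega\eps^2)\|v\|_{Q^*}^2.
$$
On a rod, apply the one-dimensional versions of these inequalities along lines parallel to the axis, after subtracting the value at an end. By \eqref{grain},
$$
\eps^{-1}\int_{T_e}\varpi^2v^2\le(C\omega^2+C_\omega\eps^{\frac1{n-1}})\|v\|_{Q^*}^2.
$$
This proves \eqref{poin}.

Suppose now that $v\in\cN$ is $B$-orthogonal to all elements of $\cN$ which vanish on a Whitney cube $Q_0$. Let $U_R=\{\varrho(\cdot,Q_0)>R\}$, and let $L$ be a large constant independent of $\omega$. Let $\chi$ rise linearly from $0$ to $1$ as $\varrho(\cdot,Q_0)$ goes from $R+L$ to $R+L+1$. The function
$$
\tilde\chi=\chi+\sum_a\zeta_a(\chi(x_a)-\chi)
$$
takes values in $[0,1]$, is constant on each grain, and satisfies $|\nabla\tilde\chi|\le\varpi$. Thus $\tilde\chi v\in\cN$ and $B(v,\tilde\chi v)=0$. By \eqref{poin},
$$
\|v\|^2_{U_{R+2L}}\le\int_U\gamma|v||\nabla v||\nabla\tilde\chi|\le C\omega\|v\|_{U_R}^2.
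$$
Consequently, given any $\theta>0$, we can fix $\omega$ so that
\begin{equation}\label{decay}
\|v\|_{Q^*}\le C_\omega\theta^{\varrho(Q,Q_0)}\|v\|_U.
\end{equation}
We take $\theta$ small compared with the reciprocals of the exponential rates below. These depend only on $C_0$, the domain and the nodes.

\step{Step 3: the effective network.} Choose Lipschitz functions $\psi_a$, supported close to $x_a$, with $\sum\psi_a=1$ and $|\nabla\psi_a|\le C_\omega/r_a$, such that $\psi_a=\delta_{ab}$ on $G_b$ and $\psi_a$ is affine on each $R_e$. (Extend the prescribed values, and distribute the defect in the sum by a partition of unity.) For a sample put $I\ph=\sum\ph_a\psi_a$. This function has bounded gradient and differs from $\ph$ by $O(d)$, so $I\ph-\ph\in H^1_0(U)$. By the choice of the rods,
\begin{equation}\label{model}
B(IW,I\ph)=\cE_c(\ph)+\eps\int_U\nabla IW\cdot\nabla I\ph.
\end{equation}

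Define $v_{Qa}\in\cN$ by $B(v_{Qa},u)=\int_Q\gamma\nabla\psi_a\cdot\nabla u$ for $u\in\cN$. It vanishes unless $a$ is close to $Q$, and $\sum_av_{Qa}=0$. On a rod, $\int\nabla\psi_a\cdot\nabla u$ reduces to integrals of $u$ over the ends. Hence \eqref{grain} gives
$$
|B(v_{Qa},u)|^2\le C_\omega\eps^{\frac1{n-1}}r_a^{n-2}\|u\|_{Q^*}^2.
$$
Put
$$
M^{QQ'}_{ab}=B(v_{Qa},v_{Q'b})-\eps\delta_{QQ'}\int_Q\nabla\psi_a\cdot\nabla\psi_b,\qquad\hat c_{ab}=\sum_{Q,Q'}M^{QQ'}_{ab}.
$$
Using the last bound twice, and \eqref{decay} for $v_{Qa}$, we get
\begin{equation}\label{leak}
\sum_{Q,Q'}|M^{QQ'}_{ab}|\le C_\omega\eps^{\frac1{n-1}}(r_ar_b)^{\frac{n-2}2}\theta^{\varrho_{ab}}.
\end{equation}

Let $\Pi$ be the $B$-orthogonal projection onto $\cN$, and set $w=IW-\Pi IW$. We have $\Pi I\ph=\sum_Q\sum_a\ph_av_{Qa}$, with convergence in $\cN$. Given a Lipschitz $\ph$, sample it by its means over the grains. Then $\ph-I\ph\in\cN$, so \eqref{model} yields
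$$
B(w,\ph)=B(w,I\ph)=\cE_c(\ph)-\sum_{Q,Q'}\sum_{a,b}M^{QQ'}_{ab}W_a\ph_b.
$$
Each matrix $M=M^{QQ'}+M^{Q'Q}$ is symmetric, has finite support, and has zero row sums. For such a matrix $-\sum M_{ab}W_a\ph_b=\cE_M(\ph)$. Since $|W_a-W_b|+|\ph_a-\ph_b|=O(e^{\varrho_{ab}}r_a)$, the resulting series converges absolutely by \eqref{leak}. Therefore
\begin{equation}\label{eff}
B(w,\ph)=\cE_{c+\hat c}(\ph).
\end{equation}

\step{Step 4: removing the error.} Consider the map
$$
c\longmapsto c^0-\sum_{\{a,b\}}\hat c_{ab}\,\sigma^{ab}.
$$
By (A2) and \eqref{leak}, the sum is supported on edges with $c^0_{a'b'}\ge r_{a'}^{n-2}/C_0$, and on such an edge it is at most $C_\omega\eps^{1/(n-1)}r_{a'}^{n-2}\sum_{j\ge0}(C\theta)^j$. For small $\eps$ the map therefore sends ${\mathcal C}$ into itself.

The set ${\mathcal C}$ is convex, and it is compact and metrizable in the product topology. If weights converge in ${\mathcal C}$, their conductivities converge almost everywhere with fixed bounds. As $\cN$ does not depend on $c$, each $v_{Qa}$ then converges in $H^1_0$. Together with \eqref{leak} this shows that the map is continuous. The Schauder--Tychonoff theorem gives a fixed point $c$. By (A2) and absolute convergence, $\cE_{\hat c}=\sum\hat c_{ab}\cE_{\sigma^{ab}}=\cE_{c^0-c}$, and \eqref{eff} is the assertion.\eproof

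We next construct admissible networks with prescribed Cauchy data. Call a finitely supported family $F_a\in\R^m$ a \emph{balanced load} if $\sum F_a=0$ and $\sum F_a\wedge W_a=0$. The load of a finitely supported weight is balanced, and the converse is elementary statics.

\begin{lma}\label{statics}
Give $\R^m$ any Euclidean norm $\|\cdot\|$. Let $S$ be a set of at most $C$ nodes whose values $W_a$ have diameter at most $C$ and width at least $1/C$ in every direction. Then each balanced load $F$ on $S$ is the load of a weight on $S$ bounded by $C'\max\|F_a\|$, where $C'$ depends only on $C$ and $m$.
\end{lma}
\pf After an affine change of bounded distortion, $\sum W_a=0$ and $\sum W_a\otimes W_a={\rm Id}$. The matrix $T=\sum F_a\otimes W_a$ is symmetric, and $c_{ab}=W_a\cdot TW_b-F_a\cdot W_b-F_b\cdot W_a$ has load $F$.\eproof

\begin{prp}\label{net}
Let $U$ be smooth and $P\in C^\infty(\bar U;\R^m)$. Let $H$ be the convex hull of finitely many points $y_i\in\R^m$. For each $i$ let $\mu_i\ge0$ be a nonzero smooth function with compact support in a flat open piece of $\dd U$. Assume that
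\begin{itemize}
\item[(a)] $P=(1-\beta_id)y_i$ near $\supp\mu_i$, for a constant $\beta_i>0$;
\item[(b)] $\dist(P(x),\R^m\setminus H)\ge d(x)/C$ in $U$;
\item[(c)] $\int_{\dd U}\dd_\nu P=0$, $\int_{\dd U}P\wedge\dd_\nu P=0$ and $\sum_iy_i\int_{\dd U}\mu_i=0$.
\end{itemize}
Then for every sufficiently small $\alpha>0$ there are nodes, a sample of $P$ and an admissible weight $c^0$ such that, for all samples of all Lipschitz $\ph$,
\begin{equation}\label{cauchy}
\cE_{c^0}(\ph)=\int_{\dd U}\Big(\alpha\dd_\nu P+\sum_i\mu_iy_i\Big)\ph\,dS.
\end{equation}
\end{prp}
\pf \emph{Step 1: a finite volume scheme.} Let $x_j$ be the centers of the Whitney cubes and $r_j=d(x_j)$. Their Voronoi cells $Z_j\subset\bar B_{r_j/9}(x_j)$ are convex polytopes which tile $U$ and have finitely many shapes up to similarity. Write $i\sim j$ if $Z_{ij}=Z_i\cap Z_j$ has dimension $n-1$. The distance in this graph is at most $C(1+\varrho)$, and
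\begin{equation}\label{span}
\max_{i\sim j}|z\cdot(x_i-x_j)|\ge r_j|z|/C,\qquad z\in\R^n.
\end{equation}
Let $\nu_j$ be the outer normal of $Z_j$ and let $\chi$ be Lipschitz. Evaluating $\sum_j\int_{Z_j}\nabla\cdot((\ph-\ph_j)\chi\nabla P)$ in two ways gives
\begin{equation}\label{green}
\sum_{\{i,j\}}(\ph_i-\ph_j)\int_{Z_{ij}}\chi\dd_{\nu_j}P=\int_{\dd U}\chi\ph\,\dd_\nu P-\sum_j\ph_j\int_{Z_j}\nabla\cdot(\chi\nabla P).
\end{equation}
Take the classical conductances $g_{ij}=|Z_{ij}|/|x_i-x_j|\asymp r_j^{n-2}$ for $i\sim j$. Since $\nu_j$ points along $x_i-x_j$ on $Z_{ij}$, the divergence theorem and \eqref{green} with $\chi=1$ give
\begin{gather}
\sum_ig_{ij}(x_i-x_j)=0,\label{lin}\\
\sum_{\{i,j\}}g_{ij}(P(x_i)-P(x_j))(\ph_i-\ph_j)=\int_{\dd U}\ph\,\dd_\nu P+\sum_jF_j\ph_j,\label{fv}
\end{gather}
where $F_j=O(r_j^n)$ does not depend on $\ph$.

For each $j$, consider the weight equal to $-g_{ij}$ on $\{i,j\}$ and to $g_{ij}g_{lj}/\sum_{i'}g_{i'j}$ on $\{i,l\}$, for $i,l\ne j$. By \eqref{lin} its load vanishes when the values are linear in $x$. So its load on the values of $P$ is $O(r_j^n)$. Add one quarter of the sum of these weights to $g$, and then repeat the operation once. Both \eqref{lin} and \eqref{fv} persist. Now $g_{ij}\asymp r_j^{n-2}$ at graph distances $1$ to $4$, and $g_{ij}=0$ otherwise.

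\step{Step 2: thickening the values.} Nearby values of $P$ need not span $\R^m$, so we add nodes. Let $\Xi=\{0,\pm e_1,\dots,\pm e_m\}$ and $M=2m+1$. Place nodes $(j,\xi)$, $\xi\in\Xi$, at $x_j$, with values
$$
W_{j,\xi}=P(x_j)+t_j\xi,\qquad t_j=\eta r_j^{3/2}.
$$
By (b), a small $\eta>0$ keeps all values in the interior of $H$. Near $\dd U$ the function $d$ is smooth and $|\nabla d|=1$. There \eqref{lin} and \eqref{span} give $\sum_ig_{ij}(r_i-r_j)=O(r_j^n)$ and $\sum_ig_{ij}(r_i-r_j)^2\asymp r_j^n$. By the strict convexity of $r^{3/2}$, there is $\tau>0$ such that
$$
s_j:=t_j^{-1}\sum_ig_{ij}\big((1-\tau)t_i-t_j\big)\asymp r_j^{n-2}
$$
for all but finitely many $j$. For the others redefine $s_j=1$. Put
$$
c_{(i,\xi)(j,\xi')}=g_{ij}\Big(\frac{1-\tau}M\delta_{\xi\xi'}+\frac\tau{M^2}\Big)\quad(i\ne j),\qquad c_{(j,\xi)(j,\xi')}=\frac{s_j}{M^2}.
$$
Then $c_{ab}\asymp r_a^{n-2}$ on all \emph{short} pairs, meaning those whose indices are at graph distance at most $4$.

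The part $P(x_j)$ of $W$ contributes to $\cE_c(\ph)$ the left side of \eqref{fv}, with $\ph_j=M^{-1}\sum_\xi\ph_{j,\xi}$. The part $t_j\xi$ can be summed by parts, because $\sum r_j^{n-1/2}<\infty$. Its load at $(j,\xi)$ is
$$
\frac\xi M\Big(s_jt_j-\sum_ig_{ij}((1-\tau)t_i-t_j)\Big),
$$
which vanishes for all but finitely many $j$. Hence
\begin{equation}\label{resid}
\cE_c(\ph)=\int_{\dd U}\ph\,\dd_\nu P+\sum_aF_a\ph_a,\qquad F_a=O(r_a^n).
\end{equation}

\step{Step 3: moving the residual inward.} Let $\|\cdot\|_j$ be the norm on $\R^m$ dual to
$$
|z|_j=\big(r_j^2|\nabla(z\cdot P)(x_j)|^2+r_j^3|z|^2\big)^{1/2}.
$$
The norms at adjacent indices are uniformly equivalent. Let $S_j$ consist of the nodes over $j$ and over its neighbors. By Taylor's formula and \eqref{span},
$$
\max_{a,b\in S_j}|z\cdot(W_a-W_b)|\asymp|z|_j,
$$
since the terms $t_j\xi$ dominate the quadratic remainder. So Lemma~\ref{statics} applies uniformly to $S_j$, and to $S_i\cup S_j$ for $i\sim j$, in the norm $\|\cdot\|_j$. All pairs in these sets are short.

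Consider a load consisting of one vector $f$ at a node $a$ over $j$, and a path in the graph starting from $j$. For each index $l$ on the path write $W_a=\sum_{b\in S_l}\lambda_bW_b$, with $\sum\lambda_b=1$ and $|\lambda_b|\le C(1+\|W_a-P(x_l)\|_l)$. Put the load $\lambda_bf$ on $S_l$. Consecutive loads, starting from the given one, have a balanced difference. By Lemma~\ref{statics}, the given load is the sum of a load on the last $S_l$ and the loads of weights on short pairs along the path. The weight used at $l$ is bounded by
\begin{equation}\label{cost}
C\|f\|_l\big(1+\|W_a-P(x_l)\|_l\big).
\end{equation}

Fix an index $o$. Following first the inner normal, join each $j$ to $o$ by a simple path along which $|x_j-x_l|\le Cr_l$. On this path $r_j\le Cr_l$ and $\|W_a-P(x_l)\|_l\le C$, so \eqref{cost} is at most $Cr_l^{-3/2}|f|$. Move each $F_a$ of \eqref{resid} to $S_o$ in this way. The sum $c'$ of the weights used is bounded at $l$ by
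$$
Cr_l^{-3/2}\sum_{|x_j-x_l|\le Cr_l}r_j^n\le Cr_l^{n-3/2},
$$
and all rearrangements are absolutely convergent. This bound is $o(r_l^{n-2})$. Set $c'=0$ on the finitely many pairs where $|c'|>c/2$. Then $c^1=c-c'$ is comparable to $c$, and it satisfies \eqref{resid} with a new residual $F$ supported in a finite set $S\supset S_o$. Testing with $1$ and with the components of $W$, we see from (c) that $F$ is balanced.

\step{Step 4: closing the network.} Choose $0<\delta<1$ so that the values $W_a$, $a\in S$, are interior to $(1-\delta)H$. Add nodes $b_i$ at $x_o$ with $W_{b_i}=(1-\delta)y_i$. For large $T$ and $a\in S$ we can write
$$
W_a+F_a/T=\sum_i\lambda_{ai}W_{b_i},\qquad\lambda_{ai}>0,\qquad\sum_i\lambda_{ai}=1.
$$
Adding the weights $T\lambda_{ai}$ on $\{a,b_i\}$ cancels $F$ and leaves a balanced load on the $b_i$. Cancel it by Lemma~\ref{statics}. The resulting weight $c^2$ satisfies $\cE_{c^2}(\ph)=\int_{\dd U}\ph\,\dd_\nu P$, and can be negative only on pairs $\{b_i,b_l\}$.

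Extend $\mu_i$ constantly along normals. Let $\zeta\ge0$ be smooth and nonincreasing on $[0,\infty)$, with $\zeta(0)=1$ and small support, and put $\chi_i=\beta_i^{-1}\mu_i\zeta(d)$. By (a), $P$ is affine on all cells meeting $\supp\chi_i$. By \eqref{green}, the weights $|x_j-x_l|^{-1}\int_{Z_{jl}}\chi_i$ on $\{(j,0),(l,0)\}$ have the form
$$
y_i\Big(\int_{\dd U}\mu_i\ph-\sum_jq_{ij}\ph_{j,0}\Big),\qquad q_{ij}=-\int_{Z_j}\mu_i\zeta'(d)\ge0.
$$
Only finitely many $q_{ij}$ are nonzero, these have $\beta_ir_j<\delta$, and $q_i:=\sum_jq_{ij}=\int_{\dd U}\mu_i>0$. Add the weights
$$
\frac{q_{ij}}{\delta-\beta_ir_j}\ \text{ on }\{(j,0),b_i\},\qquad\frac{q_iq_l}{(1-\delta)\sum_{i'}q_{i'}}\ \text{ on }\{b_i,b_l\}.
$$
The former contribute $q_{ij}y_i(\ph_{j,0}-\ph_{b_i})$. The latter have load $q_iy_i$ at $b_i$, by (c). The sum $c^3\ge0$ of all weights in this paragraph therefore satisfies $\cE_{c^3}(\ph)=\sum_iy_i\int_{\dd U}\mu_i\ph$.

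For small $\alpha$ the weight $c^0=\alpha c^2+c^3$ satisfies (A1) and \eqref{cauchy}. It is comparable to $r_a^{n-2}$ on short pairs and positive on all pairs in $S_o\cup\{b_i\}_i$. To check (A2), move the vector $W_a-W_b$ from $a$ along a shortest path to the index of $b$, or to $o$ if $b$ is one of the $b_i$. The norms change by a bounded factor at each step, so \eqref{cost} is at most $C^{1+\varrho_{ab}}$. Together with $W_b-W_a$ at $b$, the final load is balanced, and Lemma~\ref{statics} applies to it. Pairs $\{b_i,b_l\}$ are edges already.\eproof

\section{A conductivity which hides a compact set}

\begin{thm}\label{shield}
Let $n\ge3$, let $O\subset\R^n$ be an open box, and let $K\subset O$ be compact. For every sufficiently large $\lambda$ there is an open set $\Sigma\subset O$ with $\bar\Sigma\cap K=\emptyset$ such that, for $\gamma=1+\lambda1_\Sigma$, every solution $w\in H^1(O)$ of $L_\gamma w=0$ is constant near $K$. Moreover $1_\Sigma\in W^{s,q}(\R^n)$ whenever $s>0$, $q\ge1$ and $sq<1$.
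\end{thm}
\pf \emph{Step 1: cells.} Color the Whitney cubes of $O$ by $1,\dots,J$ so that touching cubes have different colors. If $Q$ has color $i$ and side $\ell(Q)$, push its faces outward by $2^{-10i}\ell(Q)$. Two enlarged cubes meet only if the original ones touch. In that case they have no coplanar faces, since the coordinates of their faces have different dyadic denominators. Add a closed box $Q_0\subset O$ with dyadic vertices, with $K$ in its interior and with no face coplanar to that of an enlarged cube which it meets. Fix a smooth convex body $K'$ in the interior of $Q_0$ with $K$ in its own interior.

Order the boxes with $Q_0$ first and then by color. From the interior of each box remove all earlier boxes, and call the components of the remaining sets \emph{cells}. Let $U_0$ be the interior of $Q_0$.

Given a point of $O$, list in order the boxes containing it, up to the first one, say number $k$, which contains it in its interior. After a translation and reflections, the $i$th box is locally $\{m_i\ge0\}$. Here $m_k=1$, and $m_i=\min_{l\in I_i}x_l$ for $i<k$, with disjoint index sets $I_i$. The cells are locally the sets
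$$
\{m_1<0,\ \dots,\ m_{i-1}<0,\ m_i>0\},\qquad1\le i\le k.
$$
It follows that cells are Lipschitz domains, and that any two cells whose closures meet share an $(n-1)$-dimensional piece of a face. We then write $U\sim U'$. Up to dyadic translations and dilations, a cell and its neighbors form one of finitely many configurations. We make all choices below in the same way in similar configurations.

\step{Step 2: interpolation.} Fix a large integer $M$. Put $\ell_U=2^{-M}\ell(Q)$ if $U$ comes from $Q$, and $\ell_{U_0}=2^{-M}$. Then the faces of $U$ and of its neighbors lie in the grid of mesh $\ell_U$. Let $\psi_U$ be the indicator of $U+[-\ell_U/8,\ell_U/8]^n$ mollified at radius $\ell_U/16$, and put $\phi_U=\psi_U/\sum_{U'}\psi_{U'}$. This smooth partition of unity has the following properties.
\begin{itemize}
\item[(P1)] On $\bar U$ only $\phi_U$ and the $\phi_{U'}$ with $U'\sim U$ can be nonzero, and $\phi_U\ge2\eta$ for a fixed $0<\eta<1/4$.
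\item[(P2)] All $\dd_{x_l}\phi_U$ vanish near every closed face of a cell perpendicular to the $x_l$-axis.
\item[(P3)] $\phi_U=1$ on a nonempty open subset of $U$, which contains $K'$ if $U=U_0$.
\item[(P4)] If $U\sim U'$, then $\phi_U=\phi_{U'}=1/2$ in a small ball centered inside a common face.
\end{itemize}

We call the balls in (P4) \emph{ports}, and modify the partition in them. Scale a port to unit size, with coordinates $(x',t)$ and $U'=\{t>0\}$. Choose smooth $f(x')$ and $g(x')$ of small support, such that $|f|\le\frac12-\eta$, $f=\pm(\frac12-\eta)$ near two closed discs $T^\pm$, $g=1$ on $\supp f$, and $\int g=0$. Let $0\le\zeta(t)\le1$ equal $1$ near $0$ and have sufficiently small support. In the port redefine
$$
\phi_{U'}=\tau:=\tfrac12+\zeta(t)\big(f(x')+tg(x')\big),\qquad\phi_U=1-\tau.
$$
Then $0<\tau\le1-\eta-|t|/C$ for $t\le0$, and $1-\tau$ satisfies the same bounds for $t\ge0$. Choose also a smooth $\mu\ge0$ supported in $T^+\cup T^-$ and nonzero on both discs. When scaling back, divide $g$ and $\mu$ by the radius of the port. Then $\dd_t\tau=g$ on the face, and $q_{UU'}:=\int\mu\asymp\ell_U^{n-2}$.

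For a function $u$ on the cells put
$$
{\mathcal J}u=\sum_Uu_U\phi_U,\qquad e_U(u)=\sum_{U'\sim U}q_{UU'}(u_{U'}-u_U)^2.
$$
Clearly $\int_U|\nabla{\mathcal J}u|^2\le Ce_U(u)$. We call $u$ \emph{harmonic} if $\sum_{U'}q_{UU'}(u_{U'}-u_U)=0$ for every $U$.

\step{Step 3: the conductivity in one cell.} Fix $U$, and let $X$ be the space of vectors $(z_{U'})_{U'\sim U}$ with $\sum q_{UU'}z_{U'}=0$. We may assume $X\ne0$, since otherwise \eqref{flux} below holds with a constant $w_U$. Identify $X^*$ with $\R^m$. The coordinate functionals $v_{U'}\in X^*$ are the vertices of a simplex $H_0$ with $0$ in its interior. Put $P=\sum_{U'\sim U}\phi_{U'}v_{U'}$. For harmonic $u$ and $z_{U'}=u_{U'}-u_U$ we have ${\mathcal J}u=u_U+\langle P,z\rangle$ on $\bar U$.

For each neighbor take the two points $y_i=(1-\eta)v_{U'}$ and $y_i=\eta v_{U'}$, with the respective densities $\mu_i=\mu1_{T^+}/(1-\eta)$ and $\mu_i=\mu1_{T^-}/\eta$. Then $H=(1-\eta)H_0$, and (a) of Proposition~\ref{net} holds. Outside the ports $P\in(1-2\eta)H_0$ by (P1), while in a port $P=\tau v_{U'}$. This gives (b). By (P2), $\dd_\nu P$ vanishes outside the ports, and it equals $gv_{U'}$ in them. Since $\int g=0$ and $\sum q_{UU'}v_{U'}=0$, we get (c).

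We must also round the corners of $U$. Let $\tilde U$ be the set where a radial mollification of $1_U$, at a small scale, exceeds $1/2$. Near a boundary point, $U$ is the product of a Lipschitz cone in some of the coordinates with the space of the other coordinates. Outside the ports, $P$ depends only on the latter, by (P2). The domain $\tilde U$ has the same product structure and agrees with $U$ in the ports. So $\dd_\nu P=0$ on the rest of $\dd\tilde U$.

Patching constant vectors transversal to the cones gives a smooth vector field transversal to $\dd U$, which annihilates $P$ outside the ports. The derivative of the mollified indicator along this field is nonzero on $\dd\tilde U$. Thus $\tilde U$ is smooth, and sliding along the flow gives a bi-Lipschitz map $\Phi:\tilde U\to U$ which is the identity in the ports and satisfies $P\circ\Phi=P$. For $U_0$ we also remove $K'$ from both domains; note that $P=0$ near $K'$.

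Apply Proposition~\ref{net} in $\tilde U$, carry the network over by $\Phi$, and apply Proposition~\ref{real}. There are finitely many configurations, so one $\alpha$, and then any sufficiently small $\eps$, serves for all cells after scaling. We obtain $\gamma_\eps=\eps+\eps^{-1}1_\Sigma$ on $O$, with $\Sigma\cap K'=\emptyset$. For each harmonic $u$ we obtain functions $w_U\in{\mathcal J}u+H^1_0(U)$ with $\int_U|\nabla w_U|^2\le Ce_U(u)$ and
\begin{equation}\label{flux}
\int_U\gamma_\eps\nabla w_U\cdot\nabla\ph=\sum_{U'\sim U}(u_{U'}-u_U)\int_{\dd U\cap\dd U'}(\alpha g+\mu)\ph
\end{equation}
for all Lipschitz $\ph$. Here $w_{U_0}$ is extended to $K'$ by the constant $u_{U_0}$. The density $\alpha g+\mu$ is the same from both sides of a port, because exchanging $U$ and $U'$ replaces $(t,\tau)$ by $(-t,1-\tau)$.

\step{Step 4: these are all the solutions.} Let $F\in C^\infty(\bar O)$, and let $u^0_U$ be the value of $F$ at a point of $U$. Then $\sum e_U(u^0)\le C\sum\ell_U^n<\infty$, and ${\mathcal J}u^0-F\in H^1_0(O)$. Let ${\mathcal H}$ be the completion of the finitely supported functions on cells in the norm $(\sum e_U)^{1/2}$. The map ${\mathcal J}$ is bounded from ${\mathcal H}$ to $H^1_0(O)$, so by (P3) evaluation at a cell is continuous on ${\mathcal H}$. Let $u$ minimize $\sum e_U$ over $u^0+{\mathcal H}$. Then $u$ is harmonic, and
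$$
w={\mathcal J}u+\sum_U1_U(w_U-{\mathcal J}u)\in F+H^1_0(O),
$$
since the series is orthogonal and convergent in $H^1_0(O)$.

For $\ph\in C_c^\infty(O)$, sum \eqref{flux} over the cells. The terms on the right cancel in pairs. Hence $w$ is the solution with boundary value $F$, and it is constant on $K'$. By the density of smooth boundary values, every solution in $H^1(O)$ is constant on $K'$. Dividing $\gamma_\eps$ by $\eps$ gives $\gamma$, with $\lambda=\eps^{-2}$.

Finally, there are $O(\ell^{1-n})$ cells of dyadic size $\ell$, and each has $O((\ell/r)^{n-1})$ Whitney cubes of side $r\le C\ell$. So, up to a null set, $\Sigma$ is a union over dyadic $r$ of $O(r^{1-n}\log(2+1/r))$ boxes of diameter $O(r)$. For the indicator of such a box, the $q$th power of the $W^{s,q}$ seminorm is $O(r^{n-sq})$ when $sq<1$. This quantity is subadditive under unions, and $\sum_rr^{1-sq}\log(2+1/r)<\infty$.\eproof

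\section{Inverse problem in a slab}

Let $\Omega=\{x\in\R^n:d_1<x_n<d_2\}$, and let $\gamma$ be measurable and bounded between positive constants. A \emph{cavity} is a nonempty bounded open set $D$ with $C^2$ boundary, such that $\bar D\subset\Omega$ and $\Omega\setminus\bar D$ is connected. Let $\Lambda_D$ be the Dirichlet-to-Neumann map on $\dd\Omega$ for $L_\gamma$ in $\Omega\setminus\bar D$, with zero conormal derivative on $\dd D$. Let $\Lambda_0$ be the map without a cavity. The energy gap of $f\in H^{1/2}(\dd\Omega)$ is
$$
E(f)=\langle(\Lambda_0-\Lambda_D)\bar f,f\rangle.
$$
Let $u$ and $u+z$ be the solutions with boundary value $f$ without and with the cavity. As in \cite[Section~4]{sw}, we have $z=0$ on $\dd\Omega$ and
\begin{gather}
\int_{\Omega\setminus\bar D}\gamma\nabla z\cdot\nabla\psi=\int_D\gamma\nabla u\cdot\nabla\psi\qquad\text{for all }\psi\in H^1_0(\Omega),\label{refl}\\
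E(f)=\int_D\gamma|\nabla u|^2+\int_{\Omega\setminus\bar D}\gamma|\nabla z|^2.\label{gap}
\end{gather}

Assume first that $0<\gamma\in C^{1,1}(\bar\Omega)$ and that $\gamma=1$ outside a bounded set. Fix $p\notin\bar\Omega$. Extend $\gamma$ to $\R^n$ so that it equals $1$ near $p$ and near infinity, and let $v_k$ be the waves of Proposition~\ref{waves} with pole $p$.

\begin{thm}\label{sharp}
Let $n\ge2$ and let $\Gamma\subset\dd\Omega$ be open and nonempty. There are $f_k\in C_c^\infty(\Gamma)$ such that, for every cavity $D$ and every $t>0$, the energy gap $E_t(h)=E(t^kf_k)$, $h=1/k$, satisfies
\begin{equation}\label{asym}
E_t(h)=\frac{4+o(1)}{h^2}\int_D\Big(\frac t{|x-p|}\Big)^{2/h}\frac{dx}{|x-p|^2}\qquad\text{as }h\to0.
\end{equation}
In particular, with $d_0=\dist(p,D)$:

\noindent{\rm(i).} $E_t(h)^{h/2}\to t/d_0$.

\noindent{\rm(ii).} If $t=d_0$, then $C^{-1}h^{(n-3)/2}\le E_t(h)\le Ch^{-1}$.

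\noindent{\rm(iii).} Suppose that $\bar D\cap\overline{B_t(p)}=\{y\}$, and that the principal curvatures $\kappa_i$ of $\dd D$ at $y$, counted positive for a ball, satisfy $1+t\kappa_i>0$. Then
$$
\lim_{h\to0}h^{\frac{3-n}2}E_t(h)=2\pi^{\frac{n-1}2}t^{n-2}\prod_{i=1}^{n-1}(1+t\kappa_i)^{-1/2}.
$$
The same conclusions hold for $f_k=\phi v_k|_{\dd\Omega}$, if $\phi\in C_c^\infty(\R^n)$ equals $1$ on a ball $B_R(p)$ with $R>d_0$.
\end{thm}
\pf For any $u\in H^1(D)$ with $L_\gamma u=0$, formulas \eqref{refl} and \eqref{gap} define $z$ and a number $E[u]$. The seminorm $E[u]^{1/2}$ is at most $C\|\nabla u\|_{L^2(D)}$. We first compute $E[v_k]$.

Let $u_k$ be the multiple of $v_k$ with $\int_D\gamma|\nabla u_k|^2=1$. Let $z_k$ correspond to it, and put $b_k^2=\int_{\Omega\setminus\bar D}\gamma|\nabla z_k|^2$. By \eqref{dens}, $u_k\to0$ in $L^2(D)$ and weakly in $H^1(D)$. Hence $z_k\to0$ weakly in $H^1$, and strongly in $L^2$ near $\dd D$.

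Reflection along the normals of $\dd D$ is a $C^1$ map whose differential is orthogonal on $\dd D$. Given $\delta>0$, reflection followed by a cutoff in a thin collar therefore extends functions from either side to the other. The energy norm on the new side is at most $1+\delta$ times the original one, plus $C_\delta$ times the $L^2$ norm in the collar. Test \eqref{refl} with the extensions of $\bar z_k$ and of $\bar u_k$. We get
$$
b_k^2\le(1+\delta)b_k+o(1),\qquad1\le(1+\delta+o(1))b_k.
$$
Thus $b_k\to1$, and \eqref{dens} gives
$$
E[v_k]=(4+o(1))k^2\int_D|x-p|^{-2k-2}dx\ge ck^{2-n}d_0^{-2k}.
$$

Let $u_f$ denote the solution in $\Omega$ with boundary value $f$. To prove \eqref{asym} it is enough to make $\|\nabla(u_{f_k}-v_k)\|_{L^2(D)}$ exponentially smaller than $d_0^{-k}$. For $f_k=\phi v_k$, the function $L_\gamma(\phi v_k)$ is supported in $\{|x-p|\ge R\}$. So \eqref{dens}, applied to an annulus, and the energy estimate bound this norm by $CkR^{-k}$.

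For data in $\Gamma$ we use Runge approximation. Let $K\subset\Omega$ be a closed box, and suppose that $F\in L^2(K)^n$ annihilates $\nabla u_f$ for all $f\in C_c^\infty(\Gamma)$. The solution $\zeta\in H^1_0(\Omega)$ of $L_\gamma\zeta=\nabla\cdot F$ has zero Cauchy data on $\Gamma$. By unique continuation it vanishes outside $K$, so $\int F\cdot\nabla v_k=\int\gamma\nabla\zeta\cdot\nabla v_k=0$. Now let boxes $K_k$ exhaust $\Omega$. By the Hahn--Banach theorem we can choose $f_k\in C_c^\infty(\Gamma)$ with $\|\nabla(u_{f_k}-v_k)\|_{L^2(K_k)}\le k^{-k}$. This proves \eqref{asym}.

Statement (i) follows at once. For (iii), use coordinates centered at $y$ in which
$$
|x-p|=t+x_n+\frac{|x'|^2}{2t}+O(|x|^3),\qquad D=\Big\{x_n>\tfrac12\sum\kappa_ix_i^2+o(|x'|^2)\Big\}
$$
near $y$. By Laplace's method the integral in \eqref{asym} is asymptotic to
$$
\frac1{t^2}\cdot\frac{th}2\prod_{i=1}^{n-1}\Big(\frac{\pi t^2h}{1+t\kappa_i}\Big)^{1/2}.
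$$
The lower bound in (ii) follows from the same computation for a ball in $D$ tangent at a contact point. The upper bound follows by integrating over $\{|x-p|>t\}$.\eproof

For rough backgrounds, no choice of voltages can give a result of this kind.

\begin{thm}\label{invisible}
Let $n\ge3$ and let $K\subset\Omega$ be compact. For every sufficiently large $\lambda$ there is a bounded open set $\Sigma$ with $\bar\Sigma\subset\Omega\setminus K$ such that the background $\gamma=1+\lambda1_\Sigma$ has the following properties.

\noindent{\rm(i).} $\Lambda_D=\Lambda_0$ for every cavity $D\subset K$.

\noindent{\rm(ii).} $\Lambda_0$ does not change if $\gamma$ is replaced on $K$ by any bounded uniformly elliptic conductivity.

\noindent{\rm(iii).} $\gamma-1\in W^{s,q}(\R^n)$ whenever $s>0$, $q\ge1$ and $sq<1$.
\end{thm}
\pf Apply Theorem~\ref{shield} in a box $O\supset K$ with $\bar O\subset\Omega$. This gives (iii), and every solution $u$ in $\Omega$ has $\nabla u=0$ near $K$. Hence $z=0$ in \eqref{refl}, which proves (i). The current $\gamma\nabla u$ is not affected by a change of $\gamma$ on $K$, which proves (ii).\eproof

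\begin{rem}
By \eqref{gap}, an invisible cavity forces every solution to be constant on an open set. So Theorem~\ref{invisible} is false for $n=2$ \cite{am}, and no $C^{0,1/2}$ background has property {\rm(i)} for a cavity \cite{liu}. We do not know whether a continuous background, or one with H\"older exponent below $1/2$, can hide a cavity. Our proof gives no explicit value of $\lambda$, and $\Sigma$ depends on $\lambda$.
\end{rem}

\begin{rem}
The proof of {\rm(ii)} works in any bounded Lipschitz domain. If $B\subset K$ is a ball, then $1+\lambda1_\Sigma$ and $1+\lambda1_{\Sigma\cup B}$ have the same Dirichlet-to-Neumann map. Thus uniqueness in Calder\'on's problem fails for ordered two-phase conductivities which lie in every $W^{s,q}$ with $sq<1$.

Also, take $O=(-2,2)^n$ and $K=[-1,1]^n$ in Theorem~\ref{shield}, and replace $\Sigma$ by $\bigcup_{j\ge0}2^j\Sigma$. By the argument for {\rm(ii)}, every solution in $H^1_{loc}(\R^n)$ is constant on each $2^jK$. This gives a uniformly elliptic scalar equation on $\R^n$ whose only entire solutions are the constants, with no condition on their growth.
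\end{rem}

We close with the procedure which Theorem~\ref{sharp} provides for a $C^{1,1}$ background. The voltages supported in $\Gamma$ come with no bound on their norms, whereas the voltages $\phi v_k$ need no approximation step.

\medskip
Step 1. Choose $p\notin\bar\Omega$ and form the voltages $f_k$ from the known background.

\smallskip
Step 2. Measure the currents on $\supp f_k$ and compute $E(f_k)$.

\smallskip
Step 3. Recover $d_0=\lim E(f_k)^{-1/(2k)}$. The ball $B_{d_0}(p)$ touches the cavity.

\smallskip
Step 4. If the contact is a single nondegenerate point, recover $\prod(1+d_0\kappa_i)$ from the limit of $k^{(n-3)/2}d_0^{2k}E(f_k)$. Then move $p$ and repeat.

\end{document}
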